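# A wall-crossing proof of the Lusztig–Yun theorem on graded double affine Hecke algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lusztig and Yun showed that a graded double affine Hecke algebra acts on the sum of the spiral inductions in any block of a cyclically graded Lie algebra. We give a direct proof. The functors represented by the spiral inductions embed in one vector space, and the Hecke algebra acts on a sum of copies of that space by the usual divided-difference formulas. No relation has to be checked geometrically. It suffices to compare the images of two functors across one wall.

## 1. Introduction

Let $G$ be a simply connected almost simple group over an algebraically closed field of characteristic $0$. Fix a $\mathbb Z/m$-grading of $\mathfrak g=\operatorname{Lie}G$, inner or outer, and an integer $\eta\ne0$. Write $\underline n$ for $n \bmod m$, and put $K=G_{\underline0}$ and $V=\mathfrak g_{\underline\eta}$. Sheaves have $\overline{\mathbb Q}_\ell$-coefficients, and Tate twists are trivialized.

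The blocks of $D_K(V^{\rm nil})$ are indexed by conjugacy classes $\xi$ of admissible systems [LY1]. Attached to $\xi$ are a set $\underline{\mathfrak P}^\xi$ of conjugacy classes of spirals, their spiral inductions $I_{\mathfrak p}$, and a specialized graded double affine Hecke algebra $\mathbb H$. We recall these in §2. Let ${}^pH$ denote the sum of all perverse cohomology sheaves, graded by parity.

**Theorem** (Lusztig–Yun [LY3, Theorem 1.2.3]). *For every $\xi$ there is a $\mathbb Z/2$-graded action of $\mathbb H$ on*
$$\bigoplus_{[\mathfrak p]\in\underline{\mathfrak P}^\xi}{}^pH\,I_{\mathfrak p}.$$
*Each element acts by a matrix with finitely many nonzero entries in each row and column.*

We also recover the eigenvalues of the polynomial part [LY3, Proposition 4.3.4]. In the notation of [LY3], $\mathbb H=\mathbb H_{c,\eta/2m}(W^\xi_{\rm aff})$, which is the normalization used in [Liu]. The arXiv text of [LY3] prints $\eta/m$. This is a slip by a factor of $2$, as an example in §6 shows.

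**Previous proofs.** The principal block goes back to Vasserot [V]; see also Oblomkov–Yun [OY]. For general blocks I know two proofs, in [LY3] and [Liu]. Liu also proves that the multiplicity spaces are simple modules. Both proofs start from Lusztig's theorem that a graded affine Hecke algebra acts on a parabolically induced cuspidal sheaf [L88]. That theorem rests on the generalized Springer action and on the equivariant homology of a Steinberg variety. They apply it to each finite parabolic subgroup of the affine Weyl group, localize with respect to an auxiliary torus involving loop rotation and dilation, check compatibility with transitivity of induction, and glue.

**What is new.** The proof below does not use Lusztig's theorem, even in rank one. It also dispenses with the Springer action, convolution, the auxiliary torus, the compatibility statement and the gluing. It has three steps.

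1. The functor represented by a spiral induction is a local cohomology module, and it is torsion-free (§3).
2. After a normalization, the modules of adjacent alcoves are equal or differ by at most one linear factor (§4). The main case reduces to the Euler characteristic of a curve.
3. The divided-difference operators therefore preserve the sum of these modules, and Yoneda's lemma gives the action (§5).

The special inputs are standard facts about cuspidal local systems and two conjugacy statements about spirals. All are stated in §2, and none concerns an action of a Hecke algebra or a Weyl group on a sheaf. From [LY3] we take only definitions. We do not reprove Liu's simplicity theorem, nor compare our reflection operators with those of [LY3].

**Borrowed ideas.** Our coordinates are those of [LY2, §10], where some walls are already crossed. The stratification in Lemma 2 is the usual Mackey argument, as in [L95] and [LY1, §5]. Extending a Hecke algebra to rational functions is due to Lusztig [L89]. Braverman and Finkelberg compare hyperbolic stalks inside localized equivariant cohomology in another setting [BF]. The three kinds of wall in §4 are familiar from quiver Hecke algebras [VV]. The contraction argument for (7) is that of [GG].

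## 2. Setting

### 2.1. Cuspidal data

Fix $(M,M_0,\mathfrak m,\mathfrak m_*,\mathcal L)\in\xi$. By definition, the $\mathbb Z$-graded algebra $\mathfrak m_*$ is a splitting of some spiral. The local system $\mathcal L$ on the open $M_0$-orbit $j:\mathring{\mathfrak m}_\eta\hookrightarrow\mathfrak m_\eta$ is the restriction of a cuspidal local system $\mathcal C$ on a nilpotent orbit $\mathcal O\subset\mathfrak m$. Let $Z$ be the connected centre of $M$. The following facts hold for $\mathcal L$ and for its dual.

**(C1)** There is an $\mathfrak{sl}_2$-triple $\phi=(e,h,f)$ in $\mathfrak m$ with $e\in\mathring{\mathfrak m}_\eta$ and $\operatorname{ad}h=2n/\eta$ on $\mathfrak m_n$ ([L95, 4.4]; see [LY1, 1.2]). The element $e$ is distinguished in $\mathfrak m$ [L84, 2.8].

So the stabilizer of $e$ in $M_0$ is $C=Z_M(\phi)$, its identity component is $Z$, and $\mathcal L$ corresponds to a representation $\rho$ of the finite group $\Gamma=C/Z$.

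**(C2)** $\mathcal L$ is clean: its intermediate extension is $\mathcal L^\sharp=j_!\mathcal L=j_*\mathcal L$ [L95, 4.4].

**(C3)** If $\mathfrak q\subsetneq\mathfrak m$ is a graded parabolic subalgebra with nilradical $\mathfrak r$, and $v\in\mathfrak q_\eta$, then $H_c^*(v+\mathfrak r_\eta,\mathcal L^\sharp)=0$.

This is the graded form of the defining property $H_c^*((v+\mathfrak r)\cap\mathcal O,\mathcal C)=0$ of cuspidality [L88, 2.2]. To deduce it, apply Borel's localization theorem to the action $t^{-2}\operatorname{Ad}(t^h)$, using $\mathcal O\cap\mathfrak m_\eta=\mathring{\mathfrak m}_\eta$.

### 2.2. Spirals

Put $E=X_*(Z)\otimes\mathbb Q$, with the Killing form. For a rational affine function $\psi$ on $E$ and $n\in\mathbb Z$, let $\mathfrak g(\psi)_n\subset\mathfrak g_{\underline n}$ be the subspace on which

- $Z$ acts by the linear part of $\psi$, and
- $\operatorname{ad}h$ acts by $\psi(0)+2n/\eta$.

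Put $\mathfrak g(\psi)=\bigoplus_n\mathfrak g(\psi)_n$. Then $\mathfrak g_{\underline n}=\bigoplus_\psi\mathfrak g(\psi)_n$ for each $n$, and the bracket adds both indices. For $z\in E$ define
$$\mathfrak l^z_n=\bigoplus_{\psi(z)=0}\mathfrak g(\psi)_n,\qquad \mathfrak u^z_n=\bigoplus_{\psi(z)>0}\mathfrak g(\psi)_n,\qquad \mathfrak p^z_n=\mathfrak l^z_n\oplus\mathfrak u^z_n .$$
These are the splitting, nilradical and spiral attached in [LY1, 2.5–2.6] to the rational cocharacter $\frac{|\eta|}2(h+z)$.

Conversely, suppose a rational cocharacter $\lambda$ of $K$ gives the splitting $\mathfrak m_*$. Then $\lambda$ is central in $M_0=K^\lambda$, and $\lambda-\frac{|\eta|}2h$ centralizes $\mathfrak m$. So $\lambda$ has the form above. In particular $\mathfrak m_*=\mathfrak l^z_*$ for some $z$, and taking $Z$-invariants gives $\mathfrak m_n=\mathfrak g(0)_n$. Each $\mathfrak g(\psi)$ is thus a module over $\phi$.

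A *root* is a nonconstant $\psi$ with $\mathfrak g(\psi)\neq0$. Its zero set is a *wall*. The walls form a locally finite arrangement, whose chambers are the *alcoves*. We have shown that the spirals with splitting $\mathfrak m_*$ correspond bijectively to alcoves $A$, by $\mathfrak p^A=\mathfrak p^z$ for $z\in A$.

Let $P_A=M_0U_A\subset K$ be the parabolic subgroup with Lie algebra $\mathfrak m_0\oplus\mathfrak u^A_0$. The spiral induction $I_A$ is the direct image, under the proper map $K\times^{P_A}\mathfrak p^A_\eta\to V$, of the pullback of $\mathcal L^\sharp$.

We use two conjugacy statements.

- Any two splittings of a spiral are conjugate under its stabilizer in $K$ [LY1, 2.7(a)].
- The reductive group $R=Z_K(\phi)^\circ$ has maximal torus $Z$, and the stabilizer of $\mathfrak m_*$ in $K$ is $M_0N_R(Z)$ [LY2, 10.9].

The group $M_0$ fixes every $\mathfrak p^A$, and $W_0:=N_R(Z)/Z$ acts by $w\mathfrak p^A=\mathfrak p^{wA}$. Hence
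$$\underline{\mathfrak P}^\xi=W_0\backslash\{\text{alcoves}\}.\tag{1}$$

### 2.3. Walls

Let $H$ be a wall, and let $z\in H$ lie on no other wall. Then $\mathfrak l=\bigoplus_n\mathfrak l^z_n$ is the Lie algebra of a connected reductive group $L$. The roots vanishing on $H$ are proportional, so $M=Z_L(Z)$ is a maximal proper Levi subgroup of $L$. Let $L_0\subset K$ be the connected subgroup with Lie algebra $\mathfrak l_0$. Write $D_d$ for the simple $\phi$-module of dimension $d$.

**(C4)** [L88, 2.8–2.13] There are a root $a$ vanishing on $H$, unique up to sign, and an integer $c\geq2$ such that
$$\mathfrak l=\mathfrak n^-\oplus\mathfrak m\oplus\mathfrak n^+,\qquad\mathfrak n^\pm=\mathfrak g(\pm a)\oplus\mathfrak g(\pm2a),$$
$$\mathfrak g(\pm a)\cong D_{c-1}\oplus D_{c-3}\oplus\cdots,\qquad \mathfrak g(\pm2a)\cong\begin{cases}0&c\text{ even},\\ D_1&c\text{ odd}.\end{cases}$$
The sum ends with $D_1$ or $D_2$.

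This can be read off the classification of cuspidal local systems. The simple factor of $\mathfrak l$ not contained in $\mathfrak m$ is one of the following, with $d\ge1$.

| Factor | Derived Levi subalgebra | $\mathfrak g(a)$ | $\mathfrak g(2a)$ |
|---|---|---|---|
| $\mathfrak{sl}_{2d}$ | $\mathfrak{sl}_d\oplus\mathfrak{sl}_d$ | $D_d\otimes D_d$ | $0$ |
| $\mathfrak{so}_{d+2}$ | $\mathfrak{so}_d$ | $D_1\oplus D_3\oplus\cdots$ | $0$ |
| $\mathfrak{sp}_{2d+2}$ | $\mathfrak{sp}_{2d}$ | $D_2\oplus D_4\oplus\cdots$ | $D_1$ |
| $\mathfrak{so}_{d+4}$ | $\mathfrak{sl}_2\oplus\mathfrak{so}_d$ | $D_2\otimes(D_1\oplus D_5\oplus\cdots)$ or $D_2\otimes(D_3\oplus D_7\oplus\cdots)$ | $D_1$ |

Let $W$ be the group generated by the orthogonal reflections $r_H$ in the walls.

**Lemma 1.** *For $w\in W$, the $\phi$-modules $\mathfrak g(\psi)$ and $\mathfrak g(w\psi)$ are isomorphic. The group $W$ acts simply transitively on alcoves, and $\operatorname{Stab}_W(0)=W_0$.*

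*Proof.* Each of $\mathfrak n^\pm$ contains $D_1$ exactly once. So $R_H=Z_L(\phi)^\circ$ is reductive of semisimple rank one, with maximal torus $Z$. Its nontrivial Weyl element acts on $E$ by the linear part of $r_H$. A representative preserves the $\mathfrak l$-module $\bigoplus_{k\in\mathbb Z}\mathfrak g(\psi+ka)$, whose summands are its $Z$-weight spaces. It therefore carries $\mathfrak g(\psi)$ to $\mathfrak g(r_H\psi)$.

Thus $W$ permutes the walls. By the theory of affine reflection groups [AB, §10.1], it is simply transitive on alcoves, and $\operatorname{Stab}_W(0)$ is generated by the $r_H$ with $0\in H$. For such $H$ we have $\operatorname{ad}h=2n/\eta$ on $\mathfrak l_n$. Hence $R_H\subset L_0\cap R$, and $r_H\in W_0$. Conversely, the root space of a root $\alpha$ of $R$ lies in $\mathfrak g(\alpha)_0$, so $\ker\alpha$ is a wall. ∎

### 2.4. The algebra

Fix an alcove $A_0$. Its walls give simple reflections $s_i$, integers $c_i$ and roots $a_i$ as in (C4), with $a_i>0$ on $A_0$. The algebra $\mathbb H$ is $\mathbb Q[E]\otimes\mathbb QW$ as a vector space. Both factors are subalgebras, and
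$$s_i\,p-s_i(p)\,s_i=c_i\,\frac{p-s_i(p)}{a_i}\qquad(p\in\mathbb Q[E]).\tag{2}$$
The change of coordinates to [LY3] is given in §6.

## 3. The functors represented by spiral inductions

### 3.1. Local cohomology

For a closed subgroup $J\subset K$ and $\mathcal E,\mathcal F\in D_J(V)$, put
$$\widehat{\operatorname{Hom}}_J(\mathcal E,\mathcal F)=\prod_{n\in\mathbb Z}\operatorname{Hom}_{D_J(V)}(\mathcal E,\mathcal F[2n]).$$
The factors vanish for $n\ll0$, so these morphisms can be composed. Let $\mathcal I$ be the category with objects the $I_A$ and morphisms $\widehat{\operatorname{Hom}}_K$. Components of large degree act by zero on perverse cohomology. So ${}^pH$ is a functor from $\mathcal I$ to $\mathbb Z/2$-graded perverse sheaves.

For $J\subset J'\subset K$, let $\operatorname{Ind}_J^{J'}$ be the $!$-direct image along $J'\times^JV\to V$. This map is smooth. Hence $\operatorname{Ind}_J^{J'}$ is left adjoint to the forgetful functor up to an even shift:
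$$\widehat{\operatorname{Hom}}_{J'}(\operatorname{Ind}_J^{J'}\mathcal E,\mathcal F)=\widehat{\operatorname{Hom}}_J(\mathcal E,\mathcal F).\tag{3}$$

Fix $\mathcal F\in\mathcal I$. **All the constructions that follow are functorial in $\mathcal F$.** For a locally closed $C$-stable subset $X\subset V$, let $\rho_X$ be the equivariant constant sheaf on $X$ with fibre $\rho$, extended by zero. For a $C$-stable linear subspace $Y\subset V$, with inclusion $i:e+Y\to V$, define
$$\Phi(Y)=\widehat{\operatorname{Hom}}_C(\rho_{e+Y},\mathcal F)=\operatorname{Hom}_\Gamma\Big(\rho,\ \prod_nH_Z^{2n}(e+Y,\,i^!\mathcal F)\Big).$$
This is a module over $S=\prod_nH_Z^{2n}(\mathrm{pt})$, the ring of formal power series on $E$ at $0$ with coefficients in $\overline{\mathbb Q}_\ell$.

We have $\mathring{\mathfrak m}_\eta+\mathfrak u^A_\eta=P_A\times^{CU_A}(e+\mathfrak u^A_\eta)$. So (C2) gives $I_A=\operatorname{Ind}_{CU_A}^K\rho_{e+\mathfrak u^A_\eta}$. Forgetting equivariance under the unipotent group $U_A$ does not change morphisms, so (3) gives
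$$\widehat{\operatorname{Hom}}_K(I_A,\mathcal F)=\Phi(\mathfrak u^A_\eta).\tag{4}$$

For $Y'\subset Y$, enlarging supports gives $\iota:\Phi(Y')\to\Phi(Y)$, and the Gysin morphism gives $\gamma:\Phi(Y)\to\Phi(Y')$. Writing $\operatorname{eu}$ for the product of the weights of a $Z$-module, we have
$$\gamma\iota=\operatorname{eu}(Y/Y'),\qquad\iota\gamma=\operatorname{eu}(Y/Y').\tag{5}$$

**Lemma 2.** *The $S$-module $\Phi(\mathfrak u^A_\eta)$ is torsion-free.*

*Proof.* Let $\mathcal F=I_B$. It suffices to show that the nonequivariant cohomology $H^*(e+\mathfrak u^A_\eta,i^!I_B)$ lies in even degrees. The spectral sequence for $H_Z^*$ then degenerates, and $\Phi(\mathfrak u^A_\eta)$ is a summand of a free module. By Verdier duality and proper base change, after replacing $\mathcal L$ by its dual, we must show that
$$\mathcal X=\{(gP_B,v):v\in(e+\mathfrak u^A_\eta)\cap g\mathfrak p^B_\eta\}$$
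has no odd compactly supported cohomology with coefficients in the pullback of $\mathcal L^\sharp$.

Stratify $\mathcal X$ by the $P_A$-orbits on $K/P_B$. It is enough to treat each stratum. Let $T$ be a maximal torus of $M_0$, hence of $K$. Each orbit contains a point $gP_B$ with $g\in N_K(T)$. Denote the $g$-translates of $P_B,\mathfrak p^B,\mathfrak u^B,\mathfrak m$ by $P',\mathfrak p',\mathfrak u',\mathfrak m'$. The spirals $\mathfrak p^A,\mathfrak p'$ and their splittings are defined by rational cocharacters $\lambda,\lambda'$ of $T$. Then
$$\mathfrak q=\bigoplus_n\mathfrak m'_n\cap\mathfrak p^A_n,\qquad\mathfrak r=\bigoplus_n\mathfrak m'_n\cap\mathfrak u^A_n$$
are the parabolic subalgebra of $\mathfrak m'$ defined by $\lambda-\lambda'$ and its nilradical.

Suppose $\mathfrak r\ne0$. For $p\in P_A$, the fibre of $\mathcal X$ over $pgP_B$ is isomorphic to $(p^{-1}e+\mathfrak u^A_\eta)\cap\mathfrak p'_\eta$. If it is nonempty, the projection $\mathfrak p'_\eta\to\mathfrak m'_\eta$ makes it an affine-space bundle over a coset $v+\mathfrak r_\eta$ with $v\in\mathfrak q_\eta$. By (C3), every fibre has zero compactly supported cohomology. So does the stratum.

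Suppose $\mathfrak r=0$. Then $\lambda-\lambda'$ centralizes $\mathfrak m'$, so $\mathfrak m'_n\subset\mathfrak m_n$, with equality by dimension. The stratum is
$$U_A\times^{U_A\cap P'}\big(e+(\mathfrak u^A_\eta\cap\mathfrak u'_\eta)\big).$$
This is an affine-space bundle over an affine space. The coefficient sheaf on it is a local system, hence constant. Its compactly supported cohomology lies in one even degree. ∎

### 3.2. A common ambient space

Let $Y_\infty$ be the sum of the $\mathfrak g(\psi)_\eta$ for which $\psi$ is nonconstant or a positive constant. It is stable under $C$ and $N_R(Z)$. It contains every $\mathfrak u^z_\eta$, and $Z$ has no zero weight on $Y_\infty/\mathfrak u^z_\eta$. Put
$$\mathcal M=\operatorname{Frac}(S)\otimes_S\Phi(Y_\infty).$$
For $Y\subset Y_\infty$, let $\Lambda(Y)\subset\mathcal M$ be the image of $\Phi(Y)$. By (5) and Lemma 2, the map $\Phi(\mathfrak u^A_\eta)\to\Lambda(\mathfrak u^A_\eta)$ is bijective.

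The groups $C$ and $N_R(Z)$ commute modulo $Z$. Indeed $C$ normalizes $R$ and centralizes $Z$, so their commutators lie in $Z_R(Z)=Z$. Thus the natural action of $W_0$ on $H_Z^*(e+Y_\infty,i^!\mathcal F)$ commutes with $\Gamma$. It induces a semilinear action of $W_0$ on $\mathcal M$, with $w\Lambda(Y)=\Lambda(wY)$.

Let $\theta_z\in S$ be the product of the *nonzero* weights of $Z$ on $[\mathfrak u^z_0,e]$, counted with multiplicity. Then $w\theta_z=\theta_{wz}$ for $w\in W_0$. Write $\theta_A=\theta_z$ for $z\in A$, and define
$$\Lambda_A=\theta_A\,\Lambda(\mathfrak u^A_\eta)\subset\mathcal M.$$
By (4) we have, functorially in $\mathcal F$,
$$\Lambda_A\cong\widehat{\operatorname{Hom}}_K(I_A,\mathcal F),\qquad w\Lambda_A=\Lambda_{wA}\quad(w\in W_0).\tag{6}$$

## 4. Crossing one wall

Let two adjacent alcoves be separated by the wall $H$. Choose $z$ in their common face and on no other wall, and use the notation of §2.3. Choose the sign of $a$ so that
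$$a=\alpha-b,\qquad\alpha\text{ linear},\quad b\geq0.$$
Label the alcoves $A_\pm$ so that $\pm a>0$ on $A_\pm$. Then $\mathfrak u^{A_\pm}_n=\mathfrak n^\pm_n\oplus\mathfrak u^z_n$. Write $\Lambda_\pm=\Lambda_{A_\pm}$.

**Proposition 3.**

1. *If $b\neq c$, then $\Lambda_+=\Lambda_-$.*
2. *If $b=c$, then $\alpha\Lambda_+\subset\Lambda_-\subset\Lambda_+$.*
3. *If $b=0$, then $(1-r_H)\Lambda_\pm\subset\alpha\Lambda_\pm$.*

*Proof.* Put
$$Y=\mathfrak u^z_\eta,\qquad\mathfrak v^\pm=\mathfrak n^\pm_\eta\cap\ker(\operatorname{ad}f),\qquad\mathfrak s^\pm=[f,\mathfrak n^\pm_\eta]\subset\mathfrak n^\pm_0 .$$
By $\mathfrak{sl}_2$-theory, $\operatorname{ad}e$ maps $\mathfrak s^\pm$ isomorphically onto $[\mathfrak n_0^\pm,e]$, and $\mathfrak n^\pm_\eta=[\mathfrak n_0^\pm,e]\oplus\mathfrak v^\pm$. In particular $\theta_{A_\pm}=\theta_z\operatorname{eu}(\mathfrak s^\pm)$.

**Step 1: reduction to $\mathfrak v^\pm$.** The $C$-equivariant map
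$$\mathfrak s^\pm\times(e+\mathfrak v^\pm)\longrightarrow e+\mathfrak n^\pm_\eta,\qquad(s,v)\mapsto\operatorname{Ad}(\exp s)v\tag{7}$$
has bijective differential at $(0,e)$. A one-parameter subgroup of $Z$ acts on both affine spaces with strictly positive weights. So (7) is an isomorphism, by the graded Nakayama lemma.

Since $L_0$ preserves $Y$, the same formula gives an isomorphism
$$\mathfrak s^\pm\times(e+\mathfrak v^\pm+Y)\cong e+\mathfrak u^{A_\pm}_\eta .$$
The complex $i^!\mathcal F$ on this space is equivariant under $C\ltimes\exp\mathfrak n_0^\pm$, so it is pulled back from the second factor. By the Thom isomorphism, the image of $\Phi(\mathfrak v^\pm\oplus Y)$ in $\Phi(\mathfrak u^{A_\pm}_\eta)$ is exactly $\operatorname{eu}(\mathfrak s^\pm)\Phi(\mathfrak u^{A_\pm}_\eta)$. Therefore
$$\Lambda_\pm=\theta_z\,\Lambda(\mathfrak v^\pm\oplus Y).\tag{8}$$

**Step 2: computing $\mathfrak v^\pm$.** On $\mathfrak g(ka)_n$, the element $h$ acts by $2n/\eta-kb$. Its weights on $\mathfrak n^-_\eta$ are positive, so $\mathfrak v^-=0$. The space $\mathfrak v^+$ is spanned by the lowest weight vectors of weight $2-b$ in $\mathfrak g(a)$ and of weight $2-2b$ in $\mathfrak g(2a)$. By (C4), it is a line if
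$$b\in\Sigma:=\{c,c-2,c-4,\dots\}\cap\mathbb Z_{>0},$$
and it is zero otherwise.

So (8) proves part 1 when $b\notin\Sigma$. If $b=c$, then $Z$ acts on $\mathfrak v^+$ by $\alpha$, and (5) and (8) prove part 2.

**Step 3: the case $b=0$.** Here $\Lambda_\pm=\theta_z\Lambda(Y)$, and $r_H$ fixes $\theta_z$. The connected reductive group $R_H\subset L_0$ preserves $e+Y$. By Leray–Hirsch,
$$H^*_Z(e+Y,i^!\mathcal F)=H_Z^*(\mathrm{pt})\otimes_{H^*_{R_H}(\mathrm{pt})}H^*_{R_H}(e+Y,i^!\mathcal F),$$
with $r_H$ acting on the first factor only. For every polynomial $p$, the difference $p-r_H(p)$ is divisible by $\alpha$. Applying the exact functor $\operatorname{Hom}_\Gamma(\rho,-)$ proves part 3.

**Step 4: the case $b\in\Sigma\setminus\{c\}$.** Write $\mathfrak v=\mathfrak v^+$ and $\mathfrak v^\times=\mathfrak v\setminus\{0\}$. We claim that
$$\operatorname{Ind}_C^{L_0}\rho_{e+\mathfrak v^\times}=0.\tag{9}$$
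Granting this, pull back along the projection $\mathfrak l_\eta\oplus Y\to\mathfrak l_\eta$ to get $\operatorname{Ind}_C^{L_0}\rho_{e+\mathfrak v^\times+Y}=0$. By (3), there is no nonzero morphism from $\rho_{e+\mathfrak v^\times+Y}$ to any shift of $\mathcal F$. The open–closed triangle then shows that $\iota:\Phi(Y)\to\Phi(\mathfrak v\oplus Y)$ is bijective, and (8) completes part 1.

It remains to prove (9). The weights of $h$ on $\mathfrak n_0^+$ are negative, so $\mathfrak s^+=\mathfrak n_0^+$. The kernel of the surjection $\operatorname{ad}e:\mathfrak n_0^-\to\mathfrak n_\eta^-$ is the highest weight line of $D_{b+1}\subset\mathfrak g(-a)$. Hence $\dim\mathfrak n_0^-=\dim\mathfrak n^-_\eta+1$.

Let $P^+=M_0\exp\mathfrak n_0^+$, a parabolic subgroup of $L_0$. By (7) we have two descriptions of one variety:
$$X=L_0\times^C(e+\mathfrak v)\cong L_0\times^{P^+}(\mathring{\mathfrak m}_\eta+\mathfrak n^+_\eta).$$
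Let $\pi:X\to\mathfrak l_\eta$ be the action map, and let $\mathcal E$ be the local system on $X$ defined by $\rho$.

The second description gives $\dim X=\dim\mathfrak l_\eta+1$. It also exhibits $X$ as an open subset of $L_0\times^{P^+}(\mathfrak m_\eta+\mathfrak n_\eta^+)$, which is proper over $\mathfrak l_\eta$. Cleanness (C2) therefore gives
$$\pi_!\mathcal E\cong\pi_*\mathcal E.\tag{10}$$

The first description shows that $X$ is affine, since $C$ is reductive. It also shows that $X^\circ=L_0\times^C(e+\mathfrak v^\times)$ is a single orbit, since $Z$ is transitive on $\mathfrak v^\times$. As $\mathfrak l_\eta=[\mathfrak l_0,e]\oplus\mathfrak v$, the map $\pi$ is dominant and $L_0e$ has codimension one. Thus $\pi(X^\circ)$ is an open orbit, and its preimage is $X^\circ$.

A fibre $F$ over this orbit is a homogeneous affine curve. Its components are copies of $\mathbb A^1$ or $\mathbb G_m$, so $\chi(F)\geq0$. Over the orbit, $\pi$ is a homogeneous fibration, so taking stalks in (10) gives
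$$H_c^*(F,\mathcal E)\cong H^*(F,\mathcal E).$$
On a smooth affine curve $H_c^0=0$ and $H^2=0$, so only degree $1$ can occur. But then
$$-\dim H^1(F,\mathcal E)=\operatorname{rank}(\mathcal E)\,\chi(F)\ge0 .$$
Hence $H_c^*(F,\mathcal E)=0$, which is (9). ∎

## 5. Proof of the theorem

**An action by formulas.** Let $\mathbb Q(E)$ be the field of rational functions on $E$. There is an algebra homomorphism
$$\mathbb H\to\mathbb Q(E)\rtimes W,\qquad p\mapsto p,\qquad s_i\mapsto T_i=s_i+\frac{c_i}{a_i}(1-s_i).$$
Indeed, by (2), these are the operators by which $\mathbb H$ acts on $\mathbb H\otimes_{\mathbb QW}\mathbb Q=\mathbb Q[E]$. By linear independence of characters, an element of $\mathbb Q(E)\rtimes W$ that kills all polynomials is zero.

Expansion at $0$ embeds $\mathbb Q(E)$ in $\operatorname{Frac}(S)$. Hence $\mathbb Q(E)\rtimes W$, and therefore $\mathbb H$, acts on $\mathbb QW\otimes_{\mathbb QW_0}\mathcal M$, with $p(w\otimes\mu)=w\otimes w^{-1}(p)\mu$. Consider the subspace
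$$\mathcal N=\bigoplus_{w\in W/W_0}w\otimes\Lambda_{w^{-1}A_0}.$$
By (6), it does not depend on the coset representatives.

**The subspace $\mathcal N$ is $\mathbb H$-stable.** It is clearly stable under polynomials. Fix $w$ and $i$. The alcoves $A=w^{-1}A_0$ and $B=(s_iw)^{-1}A_0$ are adjacent; use the notation of §4 for their common wall $H$. Put $a'=w^{-1}(a_i)$. By Lemma 1, $c=c_i$, and $a'=\pm a$ when $A=A_\pm$. For $\mu\in\Lambda_A$,
$$T_i(w\otimes\mu)=w\otimes\frac{c}{a'}\,\mu+s_iw\otimes\frac{a'+c}{a'}\,\mu.\tag{11}$$

Suppose $b>0$. Then $a'$ is a unit in $S$, and we need only $(a'+c)\Lambda_A\subset\Lambda_B$. By Proposition 3, $\Lambda_A\subset\Lambda_B$ unless $b=c$ and $A=A_+$. In that case $a'+c=\alpha$, and part 2 applies.

Suppose $b=0$. Then $a'=\pm\alpha$, and $s_iw=wr_H$ with $r_H\in W_0$. The right side of (11) becomes
$$w\otimes\Big(r_H\mu+c\,\frac{\mu-r_H\mu}{a'}\Big).$$
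This lies in $w\otimes\Lambda_A$ by part 3.

**Yoneda's lemma.** By Lemma 1 and (1), the map $wW_0\mapsto W_0w^{-1}A_0$ identifies $W/W_0$ with $\underline{\mathfrak P}^\xi$. Choose representatives. By (6), we have constructed an action of $\mathbb H$ on
$$\mathcal N\cong\bigoplus_{[A]\in\underline{\mathfrak P}^\xi}\widehat{\operatorname{Hom}}_K(I_A,\mathcal F),$$
natural in $\mathcal F\in\mathcal I$. By Yoneda's lemma, the component of $x\in\mathbb H$ from the summand $A$ to the summand $B$ is precomposition with a unique $x_{AB}\in\widehat{\operatorname{Hom}}_K(I_B,I_A)$.

The matrix of a polynomial is diagonal. By (11), the matrix of $s_i$ has at most two nonzero entries in each row and column. So every matrix $(x_{AB})$ has finitely many nonzero entries in each row and column. The map $x\mapsto(x_{AB})$ is a unital anti-homomorphism of $\mathbb Q$-algebras.

By (2), $\mathbb H$ has an anti-involution fixing every $p$ and every $s_i$. Composing with it gives a homomorphism. Applying the functor ${}^pH$ gives the required $\mathbb Z/2$-graded action. ∎

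**Eigenvalues.** Let $A=w^{-1}A_0$. A polynomial $p$ acts on $\Lambda_A$ by $w^{-1}(p)$, whose constant term is $p(w(0))$. Since (4) is homogeneous, the other terms give morphisms $I_A\to I_A[2n]$ with $n>0$, and their sum is nilpotent on ${}^pH\,I_A$. So $\mathbb Q[E]$ acts on ${}^pH\,I_A$ with the single generalized eigenvalue $w(0)$.

## 6. Comparison of conventions

In [LY3] the grading is lifted to a cocharacter $x$, and a point $y$ of the apartment gives the spiral of $\operatorname{sgn}(\eta)(x-my)$. Choose the representative of $\xi$ to be the splitting attached to a facet, and let $\mathbb E$ be the affine span of that facet. Equating this cocharacter with $\frac{|\eta|}2(h+z)$ gives the identification
$$E\to\mathbb E,\qquad z\mapsto y=\frac xm-\frac\eta{2m}(h+z).$$

The affine root attached to an integer $n$ and a root space of weight $\beta$ in $\mathfrak g_{\underline n}$ is $y\mapsto(n-\langle\beta,x-my\rangle)/m$. If that root space lies in $\mathfrak g(\psi)_n$, this function pulls back to $-\frac\eta{2m}\psi$. So our walls, our group $W$ and our integers $c_i$ are those of [LY3]. Their simple affine roots are $\tilde\alpha_i=\pm\frac\eta{2m}a_i$, with a sign independent of $i$.

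At $\delta=1$, the defining relation of [LY3] is
$$s_i\,p-s_i(p)\,s_i=c_i\,u\,\frac{p-s_i(p)}{\tilde\alpha_i},$$
and $\mathbb H_{c,\nu}$ is the specialization $u=-\nu$. The substitution $s_i\mapsto-s_i$ changes the sign of $u$. Hence the algebra (2) is
$$\mathbb H=\mathbb H_{c,\eta/2m}=\mathbb H_{c/2,\eta/m}.$$
As $h$ is orthogonal to $E$, the point $0\in E$ is the orthogonal projection of $x/m$ to $\mathbb E$. The eigenvalue $w(0)$ is therefore the point $\langle x/m\rangle_{[A]}$ of [LY3, Proposition 4.3.4].

The factor $2$ is forced. Take $G=SL_2$, $m=2$ and $\eta=1$, with $K$ the diagonal torus and $V$ the antidiagonal matrices. In the principal block $c_0=c_1=2$. One alcove gives the skyscraper sheaf at $0$, and every other alcove gives the constant sheaf on a coordinate axis. So the multiplicity space of the skyscraper is one-dimensional. On a one-dimensional module, $s_i=\pm1$ and $\tilde\alpha_i=\pm2u$. Since $\tilde\alpha_0+\tilde\alpha_1=\pm1$, we must have $u=\pm\frac14=\pm\eta/2m$.
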